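\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ci}{\mathsf{C}_{\mathrm{iid}}}
\newcommand{\Cr}{\mathsf{C}_{\mathrm{rand}}}
\newcommand{\Gbar}{\overline{\Gamma}}
\newcommand{\Dhat}{\widehat{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Lookback Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a lookback prophet inequality, a rejected value $x$ can be recovered $j$ steps later for a reward $D_j(x)\le x$. Benomar, Baudry and Perchet bounded the optimal competitive ratio in terms of $\gamma=\inf_{x,j}D_j(x)/x$. They left gaps in the IID and random order models, and asked whether upper bounds for the linear decay $x\mapsto\gamma x$ extend to general decay functions. We determine the optimal IID ratio $\Gamma(\gamma)$ for linear decay, for every $\gamma\in(0,1)$. It is the unique constant for which a Hill--Kertz equation with delay has a solution. We then show that general decay functions with parameter $\gamma$ have this ratio if and only if they are asymptotically linear along some sequence of scales. Their ratios fill a nondegenerate interval, whose two endpoints we identify. Finally, in both the IID and random order models, the optimal ratio for linear decay is $\gamma+(\frac12+o(1))(1-\gamma)^2\log^2(1-\gamma)$ as $\gamma\to1$.
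\end{abstract}

\section{Introduction}

A prophet inequality compares a decision-maker, who sees independent values one at a time and may keep one of them, with a prophet who gets their maximum. In the classical problem a rejection is final. Benomar, Baudry and Perchet \cite{BBP} allowed the decision-maker to return to a rejected item at a loss, as a seller may go back to an earlier bidder and settle for a lower price. They solved the resulting problem in adversarial order, where a single parameter of the loss determines the answer. This paper finds the optimal bounds in terms of that parameter for IID values, and shows that the parameter no longer determines the answer.

\subsection{Formal problem and notation}

A sequence of \emph{decay functions} $\D=(D_j)_{j\ge1}$ consists of non-decreasing functions on $[0,\infty)$ with $v\ge D_1(v)\ge D_2(v)\ge\dots\ge0$. We write $D_0(v)=v$ and
\[
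D_\infty=\lim_{j\to\infty}D_j,\qquad \gamma_\D=\inf_{v>0}\frac{D_\infty(v)}{v}.
\]

\paragraph{The $\D$-prophet inequality.}
An algorithm observes $n$ independent non-negative values with known distributions. Let $X_1,\dots,X_n$ be the values in order of arrival, $X^*$ their maximum, and $X_{n+1}=0$. Stopping at step $\tau\le n+1$ earns $\max_{i\le\tau}D_{\tau-i}(X_i)$. In the \emph{IID model} the values share one distribution. In the \emph{random order model} the distributions are arbitrary and the order is uniformly random.

If all the $D_j$ equal one function $D$, a return to an old item can be postponed to the end. We may then count the reward as $X_\tau$ if $\tau\le n$ and $D(X^*)$ otherwise, without changing the optimal value.

\paragraph{Competitive ratio.}
We denote by $\Ci(\D)$ and $\Cr(\D)$ the optimal competitive ratios in the two models. Each is the infimum, over instances of all sizes with $0<\E[X^*]<\infty$, of the best expected reward divided by $\E[X^*]$. We write $D$ in place of $\D$ for a constant sequence, and $\gamma$ when $D(v)=\gamma v$. The last case is the \emph{$\gamma$-prophet inequality}. Clearly $\Cr\le\Ci$.

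\subsection{Contributions}

Let $\gamma=\gamma_\D$, and let $p_\gamma$ solve $1-(1-\gamma)p=(1-p)/\log(1/p)$. In adversarial order the optimal ratio is $1/(2-\gamma)$ \cite{BBP}. In the two other models, \cite{BBP} proves the lower bound $1-(1-\gamma)p_\gamma$ and the upper bounds
\begin{align}
\Ci(\D)&\le 1-(1-\gamma)\frac{e^2\log(3-\gamma)-(2-\gamma)}{2(2e^2-1)-(3e^2-1)\gamma},\label{eq:old-iid}\\
\Cr(\D)&\le\gamma+(1-\gamma)^{3/2}\big(\sqrt{3-\gamma}-\sqrt{1-\gamma}\big).\label{eq:old-rand}
\end{align}
The central result of \cite{BBP} transfers upper bounds from $\gamma_\D$ to $\D$, but only those obtained from instances supported on a set $\{0,a,b\}$. Whether other upper bounds transfer is left open there. We prove the following.

\begin{enumerate}
\item \textbf{The optimal IID ratio.} For every $\gamma\in(0,1)$, equation \eqref{eq:HK} below has a unique solution. It gives the constant $\Gamma(\gamma)=\Ci(\gamma)$, an optimal algorithm, and the worst limiting instance (Theorem \ref{thm:main}).
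\item \textbf{The exact scope of the reduction.} We have $\Ci(\D)=\Ci(\gamma_\D)$ if and only if $\inf_{s>0}\frac{2}{s^2}\int_0^sD_\infty=\gamma_\D$ (Theorem \ref{thm:iff}). For fixed $\gamma_\D=\gamma\in(0,1)$, the possible values of $\Ci(\D)$ form a nondegenerate interval $[\Gamma(\gamma),\Gbar(\gamma)]$, where $\Gbar$ is given by an explicit integral (Theorem \ref{thm:range}). These are therefore the best possible IID bounds in terms of $\gamma_\D$.
\item \textbf{Random order near $\gamma=1$.} With $\eps=1-\gamma\to0$, the earlier bounds place $\Cr(\gamma)-\gamma$ between $(2+o(1))\eps^2$ and $(\sqrt2+o(1))\eps^{3/2}$. We show that it is $(\frac12+o(1))\eps^2\log^2(1/\eps)$, and that the same holds in the IID model (Theorem \ref{thm:asym}). The reduction also fails in random order when $\gamma$ is close to $1$ (Proposition \ref{prop:rand}).
\end{enumerate}

\subsection{Related work}

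\paragraph{IID and random order models.}
Without lookback, the optimal IID ratio is about $0.745$. Hill and Kertz \cite{HK} and Kertz \cite{Kertz} identified this constant, and Correa et al.\ \cite{CFHOV} proved the guarantee for every $n$. In random order, Singhal \cite{Sin1} recently found the optimal ratio, about $0.7226$. Li, Liang and Ye \cite{LLY} obtain the same constant for IID items with one additional deterministic item. These results concern $\gamma=0$, and give lower bounds for all $\gamma$. We know of no earlier sharp result in either model for $0<\gamma<1$.

\paragraph{Revisiting past decisions.}
Ekbatani et al.\ \cite{ENNV} characterize by a differential equation the optimal ratio in adversarial order when an acceptance can be cancelled for a fee. In consumer search with costly revisits, Janssen and Parakhonyak \cite{JP} show that the optimal rule depends on time and on past offers. Our optimal policy has the same two features.

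\paragraph{Techniques.}
Stopping problems with Poisson offers are classical \cite{Karlin}, and Allaart \cite{Allaart} studied their prophet inequalities. Rare large values are represented by a running reward in \cite{FJWX,Sin1}. Singhal \cite{Sin1} also varies an extremal instance to show that each value is selected in proportion to its chance of being the largest. Our existence proof uses this principle. Duality between instances and guarantees at each quantile is used in \cite{JMZ,LLY}. The integral in \eqref{eq:upper} extends a form of the Hill--Kertz integral used in \cite{Sin2}. Our random order algorithms accept only running maxima, as in \cite{GM}, and one of them uses quantiles of the maximum, as in \cite{CSZ}.

\section{From the IID $\D$-prophet inequality to a Poisson problem}\label{sec:poisson}

Consider a Poisson process of unit intensity on $[0,1]\times(0,\infty)$. A point $(t,r)$ is an item with arrival time $t$ and \emph{rank} $r$. A \emph{Poisson instance} $(x,c)$ consists of a non-increasing function $x\ge0$, which gives the value $x(r)$ of rank $r$, and a constant $c\ge0$. Let $M_t$ be the largest value seen by time $t$, and let $q(v)$ be the length of the interval $\{r:x(r)>v\}$. The prophet earns
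\[
P(x,c)=c+\E[M_1]=c+\int_0^\infty x(r)e^{-r}\,dr=c+\int_0^\infty(1-e^{-q(v)})\,dv,
\]
which we require to be positive and finite.

A \emph{policy} is a possibly randomized stopping time $\tau$, which is either the arrival time of a point or $1$. In the first case it earns $c\tau$ plus the value of that point. In the second case we say that it never stops, and it earns $c+D(M_1)$. Let $W^D(x,c)$ be the supremum of the expected payoffs.

\begin{theorem}\label{thm:poisson}
For any decay functions $\D$,
\[
\Ci(\D)=\Ci(D_\infty)=\inf_{(x,c)}\frac{W^{D_\infty}(x,c)}{P(x,c)}.
\]
The infimum may be restricted to bounded functions $x$ that vanish for large $r$.
\end{theorem}

This removes the $O(n^{-1/3})$ term from \cite[Theorem 2.1]{BBP}. The proof also turns a policy into an algorithm for $n$ IID items with the same guarantee.

A policy observes times and ranks, so the same policy can be run on every instance. Let $a(r)$ be the density of the rank it accepts, and $\beta(r)$ the density of the smallest rank on the event that it never stops. Its expected payoff is
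\begin{equation}\label{eq:linear}
c\,\E[\tau]+\int_0^\infty\big(x(r)a(r)+D(x(r))\beta(r)\big)\,dr.
\end{equation}
For linear decay this equals $c\,\E[\tau]+\int xw$, where $w=a+\gamma\beta$ is the \emph{profile} of the policy.

\section{The IID $\gamma$-prophet inequality}\label{sec:gamma}

Fix $\gamma\in(0,1)$. We first solve the stopping problem on a given instance, and then find the worst instance.

\subsection{The optimal policy}

Call $(x,c)$ \emph{regular} if $c>0$ and $x$ is bounded and integrable. For such an instance, define
\[
h(v)=c+\int_v^\infty q(u)\,du,\quad
\sigma(v)=\int_0^v\frac{du}{h(u)},\quad
T(v)=1-\int_{\gamma v}^v\frac{du}{h(u)},\quad
\rho(v)=\frac{\gamma h(v)}{h(\gamma v)}.
\]
We have $\rho\le\gamma$, $T(0)=1$ and $T'=-(1-\rho)/h\le-(1-\gamma)/h(0)$. Thus $T$ has a unique zero $R$, and a decreasing inverse $b:[0,1]\to[0,R]$.

\begin{proposition}\label{prop:dp}
On a regular instance, it is optimal to accept the first value exceeding the threshold
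\[
\Theta_t=\sigma^{-1}\Big(\sigma\big(\gamma\max\{M_{t-},b(t)\}\big)+1-t\Big).
\]
The optimal value is
\begin{equation}\label{eq:value}
W^\gamma(x,c)=\int_0^R\big(1-\rho(v)e^{-q(v)T(v)}\big)\,dv.
\end{equation}
\end{proposition}

This \emph{threshold policy} has two phases. In the first, the threshold is $b(t)$. The second begins when $b(t)$ falls to the best rejected value $m$. From then on the threshold decreases from $m$ to $\gamma m$, following $\Theta'=-h(\Theta)$.

\begin{lemma}\label{lem:profile}
On a regular instance, let $f(r)=\max\{T(x(r)),0\}\,e^{-rT(x(r))}$ and
\begin{equation}\label{eq:k}
k(v)=\int_0^{\min\{v,R\}}\left[\frac{(1-\rho(u))e^{-q(u)T(u)}}{h(u)}+\frac1{h(u)^2}\int_{q(u/\gamma)}^{q(u)}h(x(r))f(r)\,dr\right]du.
\end{equation}
The threshold policy satisfies $\E\int_0^\tau\one_{\Theta_t<v}\,dt=k(v)$, and
\[
\E[\tau]=k(R),\qquad a(r)=k(x(r)),\qquad \gamma\beta(r)=\rho(x(r))f(r).
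\]
\end{lemma}

\subsection{The optimal competitive ratio}

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,1)$, there is exactly one triple $(x,c,\Gamma)$, with $c>0$ and $x:[0,\infty)\to(0,1]$ continuous, strictly decreasing and integrable, such that $x(0)=1$, $T(1)=0$ and
\begin{equation}\label{eq:HK}
k(v)+\rho(v)T(v)e^{-q(v)T(v)}=\Gamma e^{-q(v)}\qquad\text{for all }v\in(0,1].
\end{equation}
Writing $\Gamma=\Gamma(\gamma)$, we have
\[
\Ci(\gamma)=\Gamma(\gamma).
\]
The threshold policy of $(x,c)$, viewed as a rule on ranks, earns exactly $\Gamma P$ on every Poisson instance. The positive multiples of $(x,c)$ are the only Poisson instances on which no policy earns more.
\end{theorem}

\begin{remark}
Equation \eqref{eq:HK} links the solution at $v$ to its values at $\gamma v$ and $v/\gamma$. At $\gamma=0$ the delay disappears, since $\rho=0$ and $k'=c/h^2$. Then $y(t)=e^{-q(b(t))}$ satisfies $y''=y'\log y$, $y(0)=1$ and $y'(0)=-1/\Gamma$. Integrating gives the Hill--Kertz equation $y'=y(\log y-1)+1-1/\Gamma$, with $y(1)=0$.
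\end{remark}

\begin{corollary}\label{cor:strict}
For every $\gamma\in(0,1)$, we have $\Gamma(\gamma)>1-(1-\gamma)p_\gamma$.
\end{corollary}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Equation \eqref{eq:HK} says that the threshold policy has profile $\Gamma e^{-r}$ and $\E[\tau]=\Gamma$. Such a policy earns $\Gamma P$ everywhere, and it is optimal on its own instance. A solution therefore gives both bounds. To construct one, we minimize $W^\gamma/P$ over instances supported on ranks below $N$. The first-order conditions are a priori inequalities, because $x$ must stay monotone. The formulas of Lemma \ref{lem:profile} force them to be equalities. Those equalities give estimates that are uniform in $N$, which allow us to pass to the limit. For uniqueness, the same policy must be optimal on any other worst instance, and its indifference conditions determine that instance up to scale.

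\section{From $D_\infty$ to $\gamma_\D$: when the reduction is exact}\label{sec:reduction}

The worst instance of Theorem \ref{thm:main} uses lookback at every value in $(0,1)$. To reproduce it, an adversary needs $D_\infty$ to be nearly linear on a whole interval $(0,s)$, whereas $\gamma_\D$ may be attained at a single point. This leads to the parameter
\[
\bar\gamma_\D=\inf_{s>0}\frac2{s^2}\int_0^sD_\infty(v)\,dv\ \ge\ \gamma_\D.
\]

\begin{theorem}\label{thm:iff}
For any decay functions $\D$, we have $\Ci(\D)\ge\Ci(\gamma_\D)$, with equality if and only if $\bar\gamma_\D=\gamma_\D$. If $\bar\gamma_\D=\gamma_\D$, then also $\Cr(\D)=\Cr(\gamma_\D)$.
\end{theorem}

The condition holds when $\gamma_\D\in\{0,1\}$. It also holds when $D_\infty(v)/v$ is monotone, hence for convex or concave $D_\infty$. For $\gamma\in(0,1)$ it fails for
\[
\Dhat_\gamma(v)=\begin{cases}\gamma&\text{if }\gamma<v\le1,\\ v&\text{otherwise,}\end{cases}
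\]
which has parameter $\gamma$. Indeed, $\frac2{s^2}\int_0^s\Dhat_\gamma$ is continuous in $s$, exceeds $\gamma$, and tends to $1$ at both ends of $(0,\infty)$.

In the IID model, $\Dhat_\gamma$ is the most favorable decay function with parameter $\gamma$. To give its ratio, define for $g\in[\gamma,1]$ and $\lambda>0$
\[
K=\frac{\gamma(1-g)}{1-\gamma}(1-e^{-\lambda}),\qquad
Q(z)=\sup_{0<\ell\le\lambda}\frac{\big(g(1-e^{-\ell})-K-z\big)_+}{\ell}.
\]
Let $\Gbar(\gamma)$ be the supremum of the $g\in[\gamma,1]$ such that
\begin{equation}\label{eq:upper}
g+\int_0^1\frac{Q(z)}{(1-z)^2}\,dz\le1\qquad\text{for all }\lambda>0.
\end{equation}
The left side increases with $g$, and $Q=0$ when $g=\gamma$.

\begin{theorem}\label{thm:range}
For every $\gamma\in(0,1)$, we have $\Gamma(\gamma)<\Gbar(\gamma)=\Ci(\Dhat_\gamma)$ and
\[
\{\Ci(\D):\gamma_\D=\gamma\}=[\Gamma(\gamma),\Gbar(\gamma)].
\]
\end{theorem}

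\paragraph{Implication.}
For no $\gamma\in(0,1)$ does the sharp IID upper bound for linear decay extend to all $\D$ with $\gamma_\D=\gamma$. This answers the question of \cite{BBP}. It also shows that $\Gamma(\gamma)$ lies strictly below the bound \eqref{eq:old-iid}.

\section{Random order}\label{sec:random}

Let $\eps=1-\gamma$, and let $\omega>0$ solve $\omega e^\omega=1/\eps$. As $\eps\to0$, we have $\omega=\log(1/\eps)-\log\log(1/\eps)+o(1)$. Never stopping guarantees the ratio $\gamma$. The next theorem determines how much can be gained over this.

\begin{theorem}\label{thm:asym}
For every $\gamma\in(0,1)$, we have $\Cr(\gamma)\ge\gamma+\frac12\eps^2\omega^2$. As $\gamma\to1$, both $\Cr(\gamma)$ and $\Ci(\gamma)$ equal
\[
\gamma+\tfrac12\eps^2\big(\omega+O(1)\big)^2.
\]
\end{theorem}

So the term of order $\eps^{3/2}$ in \eqref{eq:old-rand} is too large for linear decay. It is nevertheless the right term in a bound that must hold for all $\D$.

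\begin{proposition}\label{prop:rand}
As $\gamma\to1$, we have $\Cr(\Dhat_\gamma)=\gamma+\sqrt2\,\eps^{3/2}+O(\eps^2)$. In particular, $\Cr(\Dhat_\gamma)>\Cr(\gamma)$ for all $\gamma<1$ close enough to $1$.
\end{proposition}

\section{Conclusion}

In the IID model, we obtained the optimal ratio for every linear decay, the best possible bounds in terms of $\gamma_\D$, and a necessary and sufficient condition for the reduction to linear decay. In random order, we obtained the sharp behavior near $\gamma=1$.

\subsection*{Limitations and future work}

\paragraph{Evaluating the constant.}
Like the Hill--Kertz constant, $\Gamma(\gamma)$ is defined implicitly. We give no closed form or numerical table for it.

\paragraph{Random order at fixed $\gamma$.}
We do not determine $\Cr(\gamma)$ at a fixed $\gamma\in(0,1)$, and we disprove the reduction in that model only near $\gamma=1$. At $\gamma=0$, the worst case consists of IID items and one deterministic item, by a long computer-assisted proof \cite{Sin1}. We do not know whether this remains true with lookback.

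\appendix

\section{From the IID $\D$-prophet inequality to a Poisson problem}

In the appendices we use the compensation formula for Poisson processes: for a non-negative predictable $\varphi$, the expected sum of $\varphi(t,r)$ over the points with $t\le\tau$ is $\E\int_0^\tau\int_0^\infty\varphi(t,r)\,dr\,dt$. In particular, the density $a$ exists and is at most $\E[\tau]$. Also $\beta(r)\le e^{-r}$.

\subsection{Proof of Theorem \ref{thm:poisson}}

\begin{proof}
\emph{Lower bound.} Given $n$ IID values with distribution function $F$, take $c=0$ and $x(r)=F^{-1}(e^{-r/n})$. Cut $[0,1]$ into $n$ equal blocks. The largest values of the blocks are IID with law $F$. On seeing $X_i$, the algorithm samples block $i$ conditionally on its largest value being $X_i$, shows it to a policy, and stops if the policy does. It earns at least the payoff of the policy under $D_\infty$, and $\E[X^*]=P(x,0)$.

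\emph{Upper bound.} Replacing $x$ by $\min\{x,B\}\one_{(0,N)}$ does not increase $W^{D_\infty}$, and changes $P$ arbitrarily little for large $B$ and $N$. So assume that $x\le B$ and that $x$ vanishes on $[N,\infty)$. Take $n$ IID items of the following kind. With probability $N/n$ an item is \emph{ordinary}, with a uniform rank $r\in(0,N)$ and value $x(r)$. With probability $c/n^2$ it is \emph{huge}, with value $n$. Otherwise it is a zero. Then $\E[X^*]\to P(x,c)$.

Fix an algorithm. We may assume that it is deterministic and sees the types and ranks. Let $\nu$ and $Y$ be its stopping step and reward when the huge items are replaced by zeros. The true run differs only if a huge item occurs by step $\nu$. Given the modified sequence, each zero was huge with probability $(1+o(1))c/n^2$. The true expected reward is therefore at most $\E[Y+c\nu/n]+o(1)$.

Fix $j$. With probability $1-o(1)$, the ordinary items can be coupled with the Poisson points of rank below $N$ through $t\mapsto\lceil nt\rceil$, and they lie more than $j$ steps from each other and from the end. Define a policy that simulates the algorithm. It accepts a point at time $t$ if the algorithm would stop on that item or on one of $j$ zeros following it, and if the value is at least $D_j(M_t)$. Suppose the event above holds. If the policy accepts, it gets a value of at least $Y$ at a time at least $(\nu-j-1)/n$. Otherwise it never stops, and $Y\le D_j(M_1)$. Since $Y+c\nu/n$ is bounded,
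\[
\E[Y+c\nu/n]\le W^{D_j}(x,c)+o(1)\le W^{D_\infty}(x,c)+\E[D_j(M_1)-D_\infty(M_1)]+o(1).
\]
Let $n\to\infty$ and then $j\to\infty$. This proves the formula for $\Ci(\D)$. It depends only on $D_\infty$, so it also gives $\Ci(D_\infty)$.
\end{proof}

\section{The IID $\gamma$-prophet inequality}

\subsection{Proof of Proposition \ref{prop:dp}}

\begin{proof}
Define
\[
V(t,m)=\begin{cases}
\sigma^{-1}\big(\sigma(\gamma m)+1-t\big)&\text{if }m\ge b(t),\\[2pt]
b(t)-\int_m^{b(t)}\rho(v)e^{-q(v)(T(v)-t)}\,dv&\text{if }m\le b(t).
\end{cases}
\]
Both expressions equal $b(t)$ at $m=b(t)$. The function $V$ is continuous, it is non-decreasing and $\gamma$-Lipschitz in $m$, and $V(1,m)=\gamma m$. Hence $V(t,m)<m$ exactly when $m>b(t)$. It follows that a value $v$ exceeds $\Theta_t$ exactly when $v>V(t,\max\{M_{t-},v\})$.

Let $J(t,m,v)=\max\{v,V(t,\max\{m,v\})\}-V(t,m)$, which lies in $[0,v]$. We claim that, for $m\ne b(t)$,
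\begin{equation}\label{eq:hjb}
\partial_tV(t,m)+c+\int_0^\infty J(t,m,x(r))\,dr=0.
\end{equation}
If $m>b(t)$, then $J=(v-V(t,m))_+$, so the integral is $h(V)-c$, while $\partial_tV=-h(V)$. If $m<b(t)$, then $J$ vanishes for $v\le m$. Its derivative in $v$ is $\partial_mV(t,v)$ on $(m,b(t))$ and $1$ above $b(t)$. The integral is thus
\[
\int_m^{b(t)}q(v)\,\partial_mV(t,v)\,dv+h(b(t))-c.
\]
On the other hand, $b'(1-\rho(b))=-h(b)$ gives $\partial_tV=-h(b(t))-\int_m^{b(t)}q(v)\,\partial_mV(t,v)\,dv$. This proves \eqref{eq:hjb}.

The process $M_t$ tends to $0$ as $t\downarrow0$, and has finitely many jumps after any positive time. The payoff of any policy is therefore
\[
V(0,0)+\int_0^\tau\big(\partial_tV(t,M_t)+c\big)\,dt
\]
plus one term for each point up to time $\tau$. This term is $V(t,M_t)-V(t,M_{t-})$ for a rejected point, and $v-V(t,M_{t-})$ for an accepted value $v$. It is at most $J(t,M_{t-},v)$, with equality for the threshold policy. By compensation and \eqref{eq:hjb}, the expected payoff is at most $V(0,0)$, with equality for the threshold policy. Finally, $V(0,0)$ is the right side of \eqref{eq:value}.
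\end{proof}

\subsection{Proof of Lemma \ref{lem:profile}}

\begin{proof}
The policy is still in its first phase at time $t$ exactly when $M_t\le b(t)$. This has probability $e^{-q(b(t))t}$. Substituting $t=T(u)$ gives the first term of \eqref{eq:k}.

A point of rank $r$ and value $m=x(r)\in(0,R)$ starts the second phase if it is the point of smallest rank in $[0,T(m)]$. The rank of such a point has density $f(r)$. The threshold then moves from $m$ to $\gamma m$, with speed $h(u)$ at level $u$. It reaches $u$ without a stop with probability
\[
\exp\Big(-\int_u^m\frac{q}{h}\Big)=\frac{h(m)}{h(u)}.
\]
For almost every $u$, the ranks with $\gamma x(r)<u<x(r)$ form an interval with endpoints $q(u/\gamma)$ and $q(u)$. This gives the second term of \eqref{eq:k}. The threshold is at most $R$ in both phases, so $\E[\tau]=k(R)$. Compensation gives $a(r)=k(x(r))$.

Now let $0<m=x(r)<R$. The policy never stops and the smallest rank is $r$ exactly when that point starts the second phase and no stop follows. Indeed, the point would be accepted if it arrived after $T(m)$, and so would any point of smaller rank arriving in the second phase. Thus $\beta(r)=f(r)h(m)/h(\gamma m)$. If $x(r)\ge R$, then $\beta(r)=f(r)=0$. If $x(r)=0$, then $\beta(r)=f(r)=e^{-r}$ and $\rho(0)=\gamma$.
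\end{proof}

\subsection{Auxiliary lemmas}

Call a triple with the properties in the first sentence of Theorem \ref{thm:main} a \emph{solution}. For a regular instance with $x\le R=1$, put
\[
\Phi(v,r)=k(v)+\rho(v)T(v)e^{-rT(v)},\qquad 0\le v\le1,\ r\ge0.
\]
This function is continuous, and the threshold policy has profile $w(r)=\Phi(x(r),r)$. For a solution, \eqref{eq:HK} gives $w(r)=\Gamma e^{-r}$ and, at $v=1$, $\E[\tau]=\Gamma$. By \eqref{eq:linear}, its threshold policy earns exactly $\Gamma P$ on every Poisson instance.

\begin{lemma}\label{lem:exist}
A solution exists.
\end{lemma}

\begin{proof}
We use the following continuity property. Suppose that $x_n\to x$ almost everywhere, $c_n\to c>0$, and the $q_n$ are dominated by an integrable function of bounded support. Then $q_n\to q$ almost everywhere and $h_n\to h$ uniformly. By dominated convergence in \eqref{eq:value} and \eqref{eq:k}, the numbers $R$, $P$ and $W^\gamma$ converge, $k$ converges uniformly, and the profiles converge boundedly almost everywhere.

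\medskip\noindent\emph{Step 1: a truncated minimizer.}
For $N\ge1$, let $\Gamma_N$ be the infimum of $W^\gamma/P$ over regular instances with $x=0$ on $[N,\infty)$. Never stopping shows that $\Gamma_N\ge\gamma$. The payoff of the optimal policy is at most $c+M_1$, and is strictly less whenever $M_1>0$. Hence $\Gamma_N\le\Gamma_1<1$.

Replacing $(x,c)$ by $(\min\{x,R\},h(R))$ preserves $h$ on $[0,R]$, so it preserves $R$ and $W^\gamma$. It does not decrease $P$, since $1-e^{-q}\le q$. After scaling we may thus assume $x\le R=1$. The relations
\[
\int_\gamma^1\frac{du}{h(u)}=1,\qquad c\le h(u)\le c+N(1-u)
\]
then confine $c$ to a compact subset of $(0,\infty)$. By Helly's selection theorem and continuity, $\Gamma_N$ is attained by some $(x,c)$ with $x\le R=1$. Let $w$ be the profile of its threshold policy.

\medskip\noindent\emph{Step 2: $k(1)=\Gamma_N$ and $w(r)=\Gamma_Ne^{-r}$ for almost every $r<N$.}
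Let $\Delta(\ell)=\int_0^\ell(w(r)-\Gamma_Ne^{-r})\,dr$. For $\ell\le N$ and $\eta>0$, let $w_\eta$ be the profile of the threshold policy of $(x_\eta,c)$, where $x_\eta=x+\eta\one_{(0,\ell)}$. By \eqref{eq:linear},
\[
\Gamma_NP(x_\eta,c)\le W^\gamma(x_\eta,c)\le W^\gamma(x,c)+\eta\int_0^\ell w_\eta.
\]
Thus $\int_0^\ell w_\eta\ge\Gamma_N(1-e^{-\ell})$, and letting $\eta\to0$ gives $\Delta(\ell)\ge0$. Increasing $c$ instead gives $k(1)\ge\Gamma_N$. Now
\[
0=W^\gamma(x,c)-\Gamma_NP(x,c)=c\,(k(1)-\Gamma_N)+\int_0^1\Delta(q(v))\,dv.
\]
So $k(1)=\Gamma_N$, and $\Delta(q(v))=0$ for almost every $v$.

Suppose that $(r_1,r_2)$ is a component of $\{r\in(0,N):\Delta(r)>0\}$. Then $\Delta(r_1)=0$. The function $q$ avoids $(r_1,r_2)$ almost everywhere, so $x$ equals a constant $v$ on this interval. There,
\begin{equation}\label{eq:flat}
e^r\Delta'(r)=k(v)e^r+\rho(v)T(v)e^{r(1-T(v))}-\Gamma_N
\end{equation}
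is non-decreasing in $r$. It is positive at points arbitrarily close to $r_1$, hence on the whole interval. So $\Delta(r_2)>0$, which forces $r_2=N$ and $q<N$ almost everywhere. Then $v=0$, and \eqref{eq:flat} equals $\gamma-\Gamma_N\le0$, a contradiction. Therefore $\Delta=0$ on $[0,N]$.

\medskip\noindent\emph{Step 3: bounds independent of $N$.}
For almost every $r<q(v)$, Step 2 gives $k(v)\le k(x(r))\le e^{-r}$. Since also $k\le1$,
\begin{equation}\label{eq:kq}
k(v)\le e^{-q(v)}\qquad(0<v\le1).
\end{equation}
The policy stops with probability at most $\int_0^Nw\le\Gamma_1$. Put $\delta=1-\Gamma_1$. As $x\le1$, we have $\Theta_t\le\sigma^{-1}(\sigma(\gamma)+1-t)$, so $k(v)\ge\delta(\sigma(v)-\sigma(\gamma))$ for $v\in(\gamma,1)$. Using \eqref{eq:kq} and substituting $z=\sigma(v)-\sigma(\gamma)$,
\[
\log\frac{h(\gamma)}c=\int_\gamma^1\frac{q(v)}{h(v)}\,dv\le\int_0^1\log\frac1{\delta z}\,dz=\log\frac e\delta.
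\]
Moreover $T(1)=0$ gives $c\le1-\gamma\le h(\gamma)$. Hence $(1-\gamma)\delta/e\le c\le1$.

Next let $H=h(0)$, $\mu=\sqrt\gamma$ and $v\in(0,1]$. Consider the event that no point $(t,r)$ has a value above $\min\{v,\sigma^{-1}(1-t)\}$. Its probability is at least
\[
\exp\Big(-q(v)-\int_0^\infty\frac qh\Big)=e^{-q(v)}\frac cH.
\]
On this event the policy never stops, because $\Theta_t\ge\sigma^{-1}(1-t)$. During the last $\sigma(\mu v)-\sigma(\gamma v)$ units of time we also have $M_t\le v$ and $b(t)\le v$, so $\Theta_t<\mu v$. Thus
\[
k(\mu v)\ge e^{-q(v)}\,\frac{c(\mu-\gamma)v}{H^2}.
\]
Below, $C$ denotes constants depending only on $\gamma$. By \eqref{eq:kq}, $q(\mu v)\le q(v)+\log(CH^2/v)$. Starting from $q(1)=0$, we get $q(\mu^j)\le j\log(CH^2)+j^2\log(1/\mu)$. Therefore
\[
H\le1+\sum_{j\ge1}\mu^{j-1}q(\mu^j)\le C\big(1+(\log H)_+\big).
\]
So $H\le C$, and $q(v)\le C(1+\log^2v)$ on $(0,1]$.

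\medskip\noindent\emph{Step 4: the limit.}
Let $N\to\infty$. Helly's theorem, Step 3 and continuity give a regular instance $(x,c)$ with $x\le R=1$ and a number $\Gamma=\lim\Gamma_N$ such that $W^\gamma(x,c)=\Gamma P(x,c)$, $k(1)=\Gamma$, and
\begin{equation}\label{eq:ae}
\Phi(x(r),r)=\Gamma e^{-r}\qquad\text{for almost every }r>0.
\end{equation}
Since $c>0$, never stopping shows that $\Gamma>\gamma$.

If $x$ equals $v$ on an interval, then $k(v)e^r+\rho(v)T(v)e^{r(1-T(v))}=\Gamma$ there. This forces $k(v)=0$, so $v=0$ and $\Gamma=\gamma$, a contradiction. Hence $x$ is strictly decreasing and positive.

By continuity of $\Phi$, \eqref{eq:ae} holds at every $r$ with either one-sided limit $x(r\pm)$. This includes $r=0$ if we set $x(0-)=1$, since $\Phi(1,0)=k(1)=\Gamma$. Suppose that $x(r+)<x(r-)$ for some $r\ge0$. Between these two values, $q(v)=r$. Almost everywhere in this gap,
\[
k'\ge\frac{(1-\rho)e^{-rT}}h,\qquad T'=-\frac{1-\rho}h,\qquad \rho'=\frac\rho h\big(\rho\,q(\gamma v)-r\big).
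\]
Consequently,
\[
\partial_v\Phi(v,r)\ge\frac{e^{-rT}}h\Big[(1-\rho)^2+\rho^2T\,\big(q(\gamma v)-r\big)\Big]>0,
\]
because $q(\gamma v)\ge q(v)=r$. But $\Phi(\cdot,r)$ is absolutely continuous and has the same value at both ends of the gap, a contradiction. So $x$ is continuous with $x(0)=1$, and \eqref{eq:ae} is \eqref{eq:HK}.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $(x,c,\Gamma)$ be a solution. If a Poisson instance satisfies $W^\gamma(\tilde x,\tilde c)\le\Gamma P(\tilde x,\tilde c)$, then $(\tilde x,\tilde c)$ is a positive multiple of $(x,c)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the threshold policy of $(x,c)$. It earns $\Gamma P(\tilde x,\tilde c)$ on $(\tilde x,\tilde c)$, so it is optimal there. Call $x(r)$ the \emph{label} of a point, and write $\tilde x=\phi\circ x$ with $\phi$ non-decreasing on $(0,1)$. The functions $h$ and $q$ refer to $(x,c)$. Let $G(u)=\tilde c+\int_0^{q(u)}\tilde x(r)\,dr$.

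Suppose $\pi$ is in its second phase, with largest label $m$ and current threshold $\theta\in(\gamma m,m)$. By the survival probabilities in the proof of Lemma \ref{lem:profile}, its expected remaining payoff on $(\tilde x,\tilde c)$ is
\[
U_m(\theta)=h(\theta)\left[\frac{\gamma\phi(m)}{h(\gamma m)}+\int_{\gamma m}^\theta\frac{G(u)}{h(u)^2}\,du\right].
\]
If a point with label $v\in(\gamma m,m)$ arrives, accepting it gives $\phi(v)$, and rejecting it and then following $\pi$ gives $U_m(\theta)$.

Let $\mathcal B$ be the set of triples $(m,\theta,v)$ at which $\pi$ makes the strictly worse choice. Almost surely $\pi$ meets no such triple, since otherwise reversing its decision at the first one would improve it. The expected number of such triples met is the integral over $\mathcal B$ of a positive density with respect to $|dq(m)|\,d\theta\,|dq(v)|$. So $\mathcal B$ is null for this measure. The measure $|dq|$ charges every subinterval of $(0,1)$. Hence, for a dense set of $m$,
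\[
\phi(\theta-)\le U_m(\theta)\le\phi(\theta+)\qquad\text{for almost every }\theta\in(\gamma m,m).
\]
As $\phi$ is monotone and $U_m$ is continuous, $\phi=U_m$ on $(\gamma m,m)$ for these $m$.

These intervals cover $(0,1)$. Thus $\phi$ is $C^1$ and $(\phi/h)'=G/h^2$, that is,
\begin{equation}\label{eq:phi}
\phi'h+\phi q=G.
\end{equation}
Since $dG=\phi\,dq$, the function $\phi'h=G-\phi q$ has derivative $-\phi'q=\phi'h'$. So $\phi'$ is constant. Letting $\theta\downarrow\gamma m$ gives $\phi(\gamma m)=\gamma\phi(m)$, hence $\phi(v)=\alpha v$ for some $\alpha\ge0$. Letting $v\uparrow1$ in \eqref{eq:phi} gives $\tilde c=\alpha c$. Finally $\alpha>0$ because $P(\tilde x,\tilde c)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
A solution exists by Lemma \ref{lem:exist}. The threshold policy of any solution earns $\Gamma P$ on every instance, and it is optimal on $(x,c)$ by Proposition \ref{prop:dp}. So $\Gamma=\inf W^\gamma/P=\Ci(\gamma)$ by Theorem \ref{thm:poisson}. Lemma \ref{lem:unique} identifies the worst instances. It also shows that the instances of any two solutions are proportional, hence equal since $x(0)=1$.
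\end{proof}

\subsection{Proof of Corollary \ref{cor:strict}}

\begin{proof}
Let $\ell_0=\log(1/p_\gamma)$ and $\alpha=1-(1-\gamma)p_\gamma=(1-p_\gamma)/\ell_0$, so that $\alpha>\gamma$. The policy accepting the first rank below $\ell_0$ has $\E[\tau]=\alpha$. For its profile, $\int_0^\ell w$ equals $\alpha\ell$ if $\ell\le\ell_0$ and $\alpha-\gamma e^{-\ell}$ otherwise. Both exceed $\alpha(1-e^{-\ell})$ for $0<\ell<\infty$. Taking $\ell=q(v)$ and integrating over $v\in(0,1)$, this policy earns more than $\alpha P$ on the instance of Theorem \ref{thm:main}.
\end{proof}

\section{From $D_\infty$ to $\gamma_\D$: when the reduction is exact}

\subsection{Proof of Theorem \ref{thm:iff}}

\begin{proof}
Write $D=D_\infty$ and $\gamma=\gamma_\D$. In both models the optimal ratios for $\D$ and $D$ agree, by Theorem \ref{thm:poisson} and by \cite[Theorem 2.1 and its corollary]{BBP} for random order. They are at least the ratio for $\gamma$, since $D(v)\ge\gamma v$.

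The equality $\bar\gamma_\D=\gamma$ means that $\int_0^1(D(s_nv)/s_n-\gamma v)\,dv\to0$ for some sequence $s_n>0$. The integrand lies in $[0,1]$ and $D$ is monotone, so this is equivalent to
\begin{equation}\label{eq:L}
D(s_nv)/s_n\to\gamma v\qquad\text{for every }v\in[0,1).
\end{equation}

\emph{Sufficiency.} In either model, truncation and scaling show that the ratio for $\gamma$ is an infimum over instances with values in $[0,1)$. Multiply such an instance by $s_n$. Its optimal value under $D$, divided by $s_n$, exceeds the original optimal value under $\gamma$ by at most $\E[D(s_nX^*)/s_n-\gamma X^*]$. This tends to $0$ by \eqref{eq:L}.

\emph{Necessity.} Monotonicity gives $\bar\gamma_\D\le\min\{2\gamma,1\}$, which settles $\gamma\in\{0,1\}$. Let $\gamma\in(0,1)$, let $(x,c,\Gamma)$ be the solution, and suppose that $\Ci(D)=\Gamma$. Choose Poisson instances $(p_ny_n,p_nc_n)$, with $P(y_n,c_n)=1$, whose ratios $W^D/P$ tend to $\Gamma$. Then $W^\gamma(y_n,c_n)\to\Gamma$ as well. Since $y_n(r)\le1/(1-e^{-r})$, we may assume that $y_n\to\tilde x$ almost everywhere. Put $\tilde c=1-\int\tilde x(r)e^{-r}dr$, which is non-negative by Fatou's lemma.

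We claim that $W^\gamma(\tilde x,\tilde c)\le\Gamma$. Take any policy and modify it to accept, in addition, every rank below $\eta>0$. Let $\tau_\eta$ and $w_\eta$ be the new stopping time and profile. Its payoff on $(y_n,c_n)$ is
\[
\E[\tau_\eta]\Big(c_n+\int_0^\eta y_n\Big)+\int_\eta^\infty y_nw_\eta.
\]
The bracket is at least $1-\int_\eta^\infty y_ne^{-r}dr$, whose limit is at least $\tilde c$. By Fatou's lemma, $\Gamma\ge\tilde c\,\E[\tau_\eta]+\int_\eta^\infty\tilde xw_\eta$. The right side is at least the expected payoff of the original policy on $(\tilde x,\tilde c)$, restricted to the event that no rank is below $\eta$. Letting $\eta\to0$ proves the claim. By Lemma \ref{lem:unique}, $\tilde x=\alpha x$ for some $\alpha>0$.

Now run the threshold policy of $(x,c)$ on $(p_ny_n,p_nc_n)$ with decay $D$. By \eqref{eq:linear} its ratio is
\[
\Gamma+\int_0^\infty\Big(\frac{D(p_ny_n(r))}{p_n}-\gamma y_n(r)\Big)\beta(r)\,dr.
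\]
The integral must tend to $0$. Its integrand is non-negative, and $\beta>0$ on $(0,\infty)$ by Lemma \ref{lem:profile}. Along a subsequence, therefore, $D(p_ny_n(r))/p_n\to\gamma\alpha x(r)$ almost everywhere. Put $s_n=\alpha p_n$ and fix $v\in[0,1)$. For almost every $r$ with $x(r)>v$, monotonicity of $D$ gives $\limsup D(s_nv)/s_n\le\gamma x(r)$. Such values $x(r)$ come arbitrarily close to $v$, so \eqref{eq:L} holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}

\begin{proof}
For a policy, let $A(\ell)$ be the probability that it accepts a rank below $\ell$.

\medskip\noindent\emph{Upper bound.}
Let $\gamma_\D=\gamma$ and $\Gbar(\gamma)<g\le1$. We show that $\Ci(\D)\le g$.

For any policy, $Z(t)=\Pr(\tau\le t)$ is continuous on $[0,1)$. Compensation gives $A(\ell)\le Z(t)+\ell\int_t^1(1-Z)$. Taking the last $t$ with $Z(t)\le z$, or letting $t\uparrow1$ if $Z$ never exceeds $z$, we get
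\[
\int_0^1(1-Z(t))\one_{Z(t)>z}\,dt\ge\frac{(A(\ell)-z)_+}{\ell}.
\]
Integrate against $(1-z)^{-2}dz$. Since $\int_0^1Z=1-\E[\tau]$, this yields
\begin{equation}\label{eq:time}
\E[\tau]+\int_0^1\sup_{\ell>0}\frac{(A(\ell)-z)_+}{\ell}\,\frac{dz}{(1-z)^2}\le1.
\end{equation}

Choose $\lambda$ for which the inequality in \eqref{eq:upper} fails. By \eqref{eq:time} and monotone convergence, there are $\eta>0$ and finitely many $\ell_i\in(0,\lambda]$ such that no policy satisfies
\[
\E[\tau]\ge g-\eta\qquad\text{and}\qquad A(\ell_i)\ge g(1-e^{-\ell_i})-K-\eta\quad\text{for all }i.
\]
The vectors $(\E[\tau],(A(\ell_i))_i)$ form a convex set, since policies may randomize. Separating it from this orthant gives weights $c,y_i\ge0$, not all zero, such that every policy satisfies
\[
c\,\E[\tau]+\sum_iy_iA(\ell_i)<cg+\sum_iy_i\big(g(1-e^{-\ell_i})-K\big).
\]
Some $y_i$ is positive, because never stopping has $\E[\tau]=1$. Normalize so that $\sum_iy_i=1-\gamma$, and let
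\[
x=\gamma\one_{(0,\lambda)}+\sum_iy_i\one_{(0,\ell_i)}\le1.
\]
On the instance $(sx,sc)$, lookback yields at most $D_\infty(s)$, and yields nothing unless some rank is below $\lambda$. Since $D_\infty(s)\ge\gamma s$,
\begin{align*}
\frac{W^{D_\infty}(sx,sc)}s
&\le\frac{D_\infty(s)}s(1-e^{-\lambda})+cg+g\sum_iy_i(1-e^{-\ell_i})-(1-\gamma)K\\
&=gP(x,c)+\Big(\frac{D_\infty(s)}s-\gamma\Big)(1-e^{-\lambda}).
\end{align*}
Taking the infimum over $s$ and applying Theorem \ref{thm:poisson} gives $\Ci(\D)\le g$.

\medskip\noindent\emph{Lower bound for $\Dhat_\gamma$.}
The ratio is at least $\gamma$, so let $\gamma<g<\Gbar(\gamma)$. Take a Poisson instance with $x$ vanishing for large $r$, and set $\lambda=q(\gamma)$. If $\lambda=0$, never stopping earns $P$. Otherwise $K>0$, and $Q$ is convex and Lipschitz with $Q(0)\le g$. It is positive exactly on $[0,z_1)$, where $z_1=g(1-e^{-\lambda})-K\in(0,1)$, and $Q'\le-1/\lambda$ there. Define
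\[
t(z)=g-Q(0)+\int_0^z\frac{-Q'(y)}{1-y}\,dy,\qquad0\le z\le z_1.
\]
Integration by parts and \eqref{eq:upper} give $t(z_1)\le1$.

Consider the policy that accepts ranks below $-1/Q'(z)$ at time $t(z)$, and accepts nothing outside $[t(0),t(z_1)]$. It accepts a point by time $t(z)$ with probability $z$. Hence $\E[\tau]\ge t(0)+Q(0)=g$. For $\ell\le\lambda$, convexity gives some $z^*$ with
\[
A(\ell)=\int_0^{z_1}\min\{1,-\ell Q'(z)\}\,dz=z^*+\ell Q(z^*)\ge g(1-e^{-\ell})-K.
\]

Modify the policy so that it never stops once a value above $1$ has appeared. Its expected running reward is still at least $gc$. Let $Y$ be the rest of its payoff. We bound $\Pr(Y>v)$ in three ranges.
\begin{itemize}
\item Let $v<\gamma$. Accepted values exceed $\gamma$, so $Y>v$ whenever $M_1>v$. Thus $\Pr(Y>v)\ge g(1-e^{-q(v)})+(1-g)(1-e^{-\lambda})$.
\item Let $\gamma\le v<1$. Then $\Pr(Y>v)\ge A(q(v))\ge g(1-e^{-q(v)})-K$.
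\item Let $v\ge1$. Let $\tau'\ge\tau$ be the stopping time of the unmodified policy when the points of value above $v$ are deleted. It is independent of those points, and $Y>v$ if one of them arrives before $\tau'$. By concavity, $\Pr(Y>v)\ge\E[1-e^{-q(v)\tau'}]\ge g(1-e^{-q(v)})$.
\end{itemize}
Integrate over $v$. The extra terms cancel, since $\gamma(1-g)(1-e^{-\lambda})=(1-\gamma)K$. So the payoff is at least $gP$, and $\Ci(\Dhat_\gamma)=\Gbar(\gamma)$.

\medskip\noindent\emph{The interval.}
Theorem \ref{thm:iff} gives $\Ci(\D)\ge\Gamma(\gamma)$, with strict inequality for $\Dhat_\gamma$. For $\theta\in[0,1]$, the decay function $v\mapsto(1-\theta)\gamma v+\theta\Dhat_\gamma(v)$ has parameter $\gamma$. Its optimal ratio is $1$-Lipschitz in $\theta$, so it takes every value in $[\Gamma(\gamma),\Gbar(\gamma)]$.
\end{proof}

\section{Random order}

\subsection{Proof of Theorem \ref{thm:asym}}

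\begin{proof}
Define $\psi=\psi(r)\ge0$ by $r=\eps\psi e^\psi$. Then $\psi(1)=\omega$ and $dr=\eps(1+\psi)e^\psi d\psi$. Since $\Cr\le\Ci$, it suffices to bound $\Cr$ from below and $\Ci$ from above.

\medskip\noindent\emph{Lower bound.}
The algorithm can add arbitrarily small independent exponential noise to the values. So we may assume that the distributions are continuous, and that the distribution function of $X^*$ is strictly increasing wherever it is positive. The algorithm can also simulate independent uniform arrival times in $[0,1]$.

Give a value $v$ the rank $-\log\Pr(X^*\le v)$, and let $r_i$ be the rank of item $i$. The smallest rank $r^*$ is exponential with mean $1$. Writing $\Pr(r_i>r)=e^{-\Lambda_i(r)}$, independence gives $\sum_i\Lambda_i(r)=r$. Therefore
\begin{equation}\label{eq:intensity}
\sum_i\Pr(r_i\in dr)\le dr\qquad\text{on }(0,\infty).
\end{equation}
Let $s(r)=e^{-\psi(r)}$ for $r\le1$ and $s(r)=0$ otherwise. Call an item of rank $r$ \emph{late} if it arrives in the last $s(r)$ units of time. The algorithm accepts the first late item that is the best so far.

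Its reward is at least $\int_0^\infty Y_v\,dv$, where $Y_v=1$ if it accepts a value above $v$, $Y_v=\gamma$ if it never stops and $X^*>v$, and $Y_v=0$ otherwise. Fix $v$, with rank $\ell$. Let $B$ be the event that a late item of rank above $\ell$ is followed by an item of rank below $\ell$. If $r^*<\ell$ and $B$ fails, the algorithm either accepts a value above $v$ or never stops, and it does stop if the best item is late. Hence
\[
\E[Y_v]-\gamma(1-e^{-\ell})\ge\eps\int_0^\ell s(r)e^{-r}\,dr-\Pr(B).
\]
For $\ell\ge1$ we have $\Pr(B)=0$. For $\ell\le1$, a union bound over pairs and \eqref{eq:intensity} give $\Pr(B)\le\frac\ell2\int_\ell^1s^2$. With $\Psi=\psi+\psi^2/2$, changing variables gives, for $\ell\le1$,
\[
\int_0^\ell s=\eps\Psi(\ell),\qquad
\frac\ell2\int_\ell^1s^2=\eps^2\big(\Psi(\ell)-\ell\,\Psi(1)\big),\qquad
\int_0^\ell rs(r)\,dr=\eps\int_0^\ell\psi\le\eps\omega\ell.
\]
Using $e^{-r}\ge1-r$, we obtain for every $\ell$
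\[
\E[Y_v]-\gamma(1-e^{-\ell})\ge\eps^2\big(\Psi(1)-\omega\big)\min\{\ell,1\}\ge\tfrac12\eps^2\omega^2(1-e^{-\ell}).
\]
Since $1-e^{-\ell}=\Pr(X^*>v)$, integrating over $v$ proves the lower bound.

\medskip\noindent\emph{Upper bound.}
Let $\eps$ be small. Take the Poisson instance with $c=\eps$ and
\[
x(r)=\frac1{1+\psi(r)}\quad(r\le1),\qquad x(r)=\frac1{1+\omega}\Big(1-\frac{r-1}\omega\Big)_+\quad(r\ge1).
\]
Then $P\ge(1-1/\omega)/(1+\omega)$. For $r\le1$,
\[
h(x(r))=c-\int_0^ru\,x'(u)\,du=\frac{\eps e^{\psi(r)}}{1+\psi(r)}.
\]
In particular $h_1:=h(x(1))=1/(\omega(1+\omega))$.

From time $t$ and running maximum $m$, never stopping earns in expectation
\[
V_0(t,m)=c(1-t)+\gamma m+\gamma\int_m^\infty\big(1-e^{-(1-t)q(v)}\big)\,dv.
\]
The process $ct+V_0(t,M_t)$ is a bounded martingale with mean $\gamma P+\eps c$. By optional stopping,
\[
W^\gamma\le\gamma P+\eps^2+\E\sum_{(t,r)}\big(x(r)-V_0(t,M_t)\big)_+.
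\]

For a point with $r\le1$, use $M_t\ge x(r)$, $q\le r$ above $x(r)$, and $1-e^{-y}\ge y/(1+y)$. Its term is at most $\big(\eps x(r)-\gamma(1-t)h(x(r))/(1+r)\big)_+$. These points contribute at most
\[
\frac{\eps^2}{2\gamma}\int_0^1\frac{(1+r)\,x(r)^2}{h(x(r))}\,dr
=\frac{\eps^2}{2\gamma}\int_0^\omega(1+\eps\psi e^\psi)\,d\psi\le\frac{\eps^2}{2\gamma}(\omega+1).
\]

For a point with $r>1$, keep only the levels above $x(1)$ in the integral defining $V_0(t,x(r))$. Its term is at most $(\eps x(1)-\gamma(1-t)h_1/2)_+$. This vanishes for $t\le1/2$ when $\eps$ is small, and its integral over $t$ is at most $\eps^2/\gamma$. For $r\ge2$ and small $\eps$ we also have $\gamma x(r-1)\ge x(r)$. The term then vanishes unless no rank below $r-1$ arrives before time $1/2$, which has probability $e^{-(r-1)/2}$. So the points with $r>1$ contribute $O(\eps^2)$.

Altogether $W^\gamma\le\gamma P+\frac12\eps^2(\omega+O(1))$. Since $1/P\le\omega+O(1)$, Theorem \ref{thm:poisson} completes the proof.
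\end{proof}

\subsection{Proof of Proposition \ref{prop:rand}}

\begin{proof}
The upper bound follows from \eqref{eq:old-rand}. For the lower bound, use independent uniform arrival times and break ties between values at random. Fix $s\in(0,1)$. Accept the first item that arrives after time $1-s$, is the best so far, and has a value in $(\gamma,1]$.

Condition on the values and the tie-breaking. Suppose the best item arrives at time $t>1-s$. An earlier stop requires the best of the preceding items to arrive after $1-s$, which has probability at most $(t-1+s)/t$. So the algorithm stops before the best item with probability at most $\eta=s^2/(2(1-s))$.

If $X^*\notin(\gamma,1]$, the reward is $X^*$ unless this happens. If $X^*\in(\gamma,1]$, the reward is always at least $\gamma\ge\gamma X^*$, and it equals $X^*$ with probability at least $s-\eta$. The ratio is thus at least
\[
\min\{1-\eta,\ \gamma+\eps(s-\eta)\}.
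\]
Choose $s$ so that $\eta=\eps-\sqrt2\,\eps^{3/2}$. Then $s=\sqrt{2\eps}+O(\eps)$, which gives the lower bound. The last assertion follows from Theorem \ref{thm:asym}, since $\eps^2\omega^2=o(\eps^{3/2})$.
\end{proof}

\end{document}
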